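\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Err}{Err}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Staircases and the two-term Weyl formula]{Staircases and the error in the\\ two-term Weyl formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank and Larson showed that, on Lipschitz domains, the relative error in the two-term asymptotics of the Dirichlet heat trace can tend to zero arbitrarily slowly. We give a short proof, in all dimensions $d\geq 2$ at once. The domain is a cube with a staircase cut into one corner, and its heat trace is estimated by enclosing a Brownian loop in a box.
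\end{abstract}

\maketitle

\section{Introduction and main results}

For a bounded open set $\Omega\subset\R^d$ we write $-\Delta_\Omega$ for the Laplacian with form domain $H^1_0(\Omega)$, and $\lambda_1\leq\lambda_2\leq\ldots$ for its eigenvalues, counted with multiplicity. Throughout, $d\geq2$.

By Weyl's law~\cite{Weyl}, the leading growth of $\#\{\lambda_k<\lambda\}$ is determined by the volume $|\Omega|$. For smooth sets whose periodic billiard trajectories have measure zero, Ivrii~\cite{Ivrii} obtained a second term, proportional to the surface measure $\Haus^{d-1}(\partial\Omega)$. Far less regularity is needed for the heat trace. Put
\begin{equation*}
  \Err_\Omega(t)=(4\pi t)^{d/2}\Tr(e^{t\Delta_\Omega})-|\Omega|+\frac{\sqrt{\pi t}}{2}\Haus^{d-1}(\partial\Omega)\,.
\end{equation*}
Then $\Err_\Omega(t)=o(\sqrt t)$ as $t\to0^+$. This is due to Brossard and Carmona~\cite{BC} for $C^1$ boundaries and to Brown~\cite{Brown} for Lipschitz boundaries.

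\subsection{Main results}
The purpose of this note is to give a simple proof of the following theorem of Frank and Larson~\cite[Theorem~1.1]{FL}, according to which Brown's result holds with no rate at all.

\begin{theorem}\label{thm:heat}
Suppose that $g\colon(0,\infty)\to[0,\infty)$ tends to zero as $t\to0^+$. Then some bounded, connected, open set $\Omega\subset\R^d$ with Lipschitz boundary satisfies
\begin{equation*}
  \lim_{t\to0^+}\frac{\Err_\Omega(t)}{\sqrt t\,g(t)}=\infty\,.
\end{equation*}
\end{theorem}

Our sets have $\Err_\Omega(t)>0$ for small $t$, and the quotient is read as $+\infty$ where $g$ vanishes. The assumption $d\geq2$, implicit in~\cite{FL}, is necessary, since the error for an interval is exponentially small.

There is a companion statement for Riesz means of order $\gamma\geq0$. Let
\begin{equation*}
  r_{\gamma,\Omega}(\lambda)=\sum_{\lambda_k<\lambda}(\lambda-\lambda_k)^\gamma-L_{\gamma,d}|\Omega|\lambda^{\gamma+d/2}+\frac{L_{\gamma,d-1}}{4}\Haus^{d-1}(\partial\Omega)\lambda^{\gamma+(d-1)/2}\,,
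\end{equation*}
where $L_{\gamma,d}=(4\pi)^{-d/2}\,\Gamma(\gamma+1)/\Gamma(\gamma+1+d/2)$. On Lipschitz sets one has $r_{\gamma,\Omega}(\lambda)=o(\lambda^{\gamma+(d-1)/2})$; see~\cite{FLCrelle} for $\gamma\geq1$ and~\cite{FLRiesz} for $\gamma>0$. Here, too, there is no rate~\cite[Theorem~1.2]{FL}.

\begin{theorem}\label{thm:riesz}
Suppose that $R\colon(0,\infty)\to[0,\infty)$ tends to zero as $\lambda\to\infty$. Then some bounded, connected, open set $\Omega\subset\R^d$ with Lipschitz boundary satisfies
\begin{equation*}
  \limsup_{\lambda\to\infty}\frac{r_{\gamma,\Omega}(\lambda)}{\lambda^{\gamma+(d-1)/2}R(\lambda)}=\infty\qquad\text{for every }\gamma\geq0\,.
\end{equation*}
\end{theorem}

\subsection{Additional remarks}
The only earlier proof of Theorem~\ref{thm:heat} that we know of is the one in~\cite{FL}, and we take from it the guiding idea: oscillations of the boundary on scales below $\sqrt t$ add surface area that the heat flow does not register. In~\cite{FL} the problem is reduced to the plane, triangular teeth are attached to a square, and the heat kernel is bounded pointwise by the kernels of inscribed squares. Each tooth retained in this comparison costs an error of order $t$. A separate analysis is then needed to find tooth sizes for which the accumulated errors stay below the gain.

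We use a staircase instead. For such a set the Brownian bridge formula for the heat trace gives a lower bound \emph{with no loss from the corners}, however many there are (Proposition~\ref{prop:error}). Hence there is nothing to balance, and the steps can be read off directly from $g$. Neither a reduction of the dimension nor Brown's theorem is needed.

The Brownian bridge formula is classical, as is its use for spectral asymptotics~\cite{Kac, Ray, BC}. This formula and the law of the maximum of a bridge are our only analytic inputs. The geometry is that of the familiar staircase which approximates the diagonal of a square but not its length. The passage from Theorem~\ref{thm:heat} to Theorem~\ref{thm:riesz} follows~\cite{FL} and is included for completeness.

\section{Proof of Theorem~\ref{thm:heat}}

We first describe the sets and state the two facts about them that we need. These are proved in Sections~\ref{sec:error} and~\ref{sec:geometry}.

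\subsection{Geometric construction}
Let $Q=(-\frac12,\frac12)^d$ and $\sigma(x)=x_1+\dots+x_d$. We write $x\leq y$ if $x_j\leq y_j$ for all $j$. Given a non-empty, compact, countable set $A\subset Q\cap\{\sigma=0\}$, define
\begin{equation}\label{eq:staircase}
  C=A+[0,\infty)^d\,,\qquad \Omega=Q\setminus C\,;
\end{equation}
see Figure~\ref{fig:staircase}. The set $C$ is closed, and a point $y$ lies outside $C$ in each of the following two cases:
\begin{equation}\label{eq:outside}
  y\leq p\ \text{ for some }p\notin C\,,\qquad\text{or}\qquad \sigma(y)<0\,.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
  \begin{scope}
    \clip (0,4)--(0,0) -| (0.125,-0.125) -| (0.25,-0.25) -| (0.5,-0.5) -| (0.75,-0.75) -| (1,-1) -| (1.5,-1.5) -| (2,-2) -- (4,-2) -- (4,4) -- cycle;
    \fill[gray!40] (-3.1,4)--(4,-3.1)--(-4,-4)--cycle;
  \end{scope}
  \draw[thick] (-4,4)--(0,4)--(0,0) -| (0.125,-0.125) -| (0.25,-0.25) -| (0.5,-0.5) -| (0.75,-0.75) -| (1,-1) -| (1.5,-1.5) -| (2,-2) -- (4,-2) -- (4,-4) -- (-4,-4) -- cycle;
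  \draw[dotted] (0,4)--(4,4)--(4,-2);
  \draw[dashed] (-4,4)--(4,-4);
  \node at (-1.8,-1.8) {$\Omega$};
  \node at (2.3,1.8) {$Q\cap C$};
\end{tikzpicture}
\caption{A staircase for $d=2$. The points of $A$ lie on the dashed line $\sigma=0$. The shaded region is the set measured in Proposition~\ref{prop:error}.}
\label{fig:staircase}
\end{figure}

\begin{lemma}\label{lem:geometry}
The set $\Omega$ in~\eqref{eq:staircase} is open, bounded and connected, its boundary is Lipschitz, and $\Haus^{d-1}(\partial\Omega)\geq2d$.
\end{lemma}

\begin{proposition}\label{prop:error}
There are constants $q,\delta>0$, depending only on $d$, such that for every set $\Omega$ of the form~\eqref{eq:staircase} and every $t>0$,
\begin{equation*}
  \Err_\Omega(t)\geq q\,\bigl|Q\cap C\cap\{\sigma<\delta\sqrt t\}\bigr|\,.
\end{equation*}
\end{proposition}

\subsection{Choice of the steps}
Replacing $g(t)$ by $g(t)+t$, we may assume that $g>0$. Define $t_k>0$ and $\rho_k$ by
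\begin{equation*}
  \delta\sqrt{t_k}=d\,2^{-k}\,,\qquad \rho_k^{d-1}=\sup_{0<t<t_{k-1}}\sqrt{g(t)}\,.
\end{equation*}
Since $\rho_k\to0$, there is a $k_0\geq2$ such that $\rho_k\leq\frac1{2d}$ for all $k\geq k_0$. Let
\begin{equation*}
  A_k=\bigl\{a\in2^{-k}\Z^d:\ \sigma(a)=0\,,\ \ 0\leq a_1,\dots,a_{d-1}\leq\rho_k\bigr\}\,,\qquad A=\bigcup_{k\geq k_0}A_k\,.
\end{equation*}
For $k\geq k_0$ the $A_k$ are finite subsets of $Q$ which contain the origin and shrink to it. Thus $A$ is compact and countable, and Lemma~\ref{lem:geometry} applies to the corresponding set $\Omega$.

Let $t_k\leq t<t_{k-1}$ with $k\geq k_0$. The cubes $a+(0,2^{-k})^d$, $a\in A_k$, are disjoint, and there are at least $(2^k\rho_k)^{d-1}$ of them. They lie in $Q\cap C$, and on each of them $\sigma<d\,2^{-k}\leq\delta\sqrt t$. Proposition~\ref{prop:error} therefore gives
\begin{equation*}
  \Err_\Omega(t)\geq q\,2^{-k}\rho_k^{d-1}\geq\frac{q\delta}{2d}\,\sqrt t\,\sqrt{g(t)}\,.
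\end{equation*}
This holds for all $t<t_{k_0-1}$. Dividing by $\sqrt t\,g(t)$ and letting $t\to0^+$ proves the theorem.\qed

\section{A lower bound for the error term}\label{sec:error}

Let $\beta\colon[0,1]\to\R^d$ be the Brownian bridge from $0$ to $0$ associated with the generator $\Delta$, that is, $\sqrt2$ times a standard $d$-dimensional bridge. Let $B=\beta([0,1])$ be its range. For a bounded open set $\Omega$, the Feynman--Kac formula (see, e.g., \cite[Chapter~1]{Sznitman}) states that
\begin{equation*}
  (4\pi t)^{d/2}e^{t\Delta_\Omega}(x,x)=\Prob\bigl(x+\sqrt t\,B\subset\Omega\bigr)\,,\qquad x\in\Omega\,,\ t>0\,.
\end{equation*}
Since $0\in B$, integration in $x$ and Fubini's theorem yield
\begin{equation}\label{eq:FK}
  (4\pi t)^{d/2}\Tr(e^{t\Delta_\Omega})=\E\,\bigl|\{x\in\R^d:\ x+\sqrt t\,B\subset\Omega\}\bigr|\,.
\end{equation}
By the reflection principle, $\Prob(\max_{z\in B}e\cdot z>s)=e^{-s^2}$ for every unit vector $e$ and $s\geq0$. Integration in $s$ gives
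\begin{equation}\label{eq:max}
  \E\max_{z\in B}v\cdot z=\frac{\sqrt\pi}{2}\,|v|\qquad\text{for all }v\in\R^d\,.
\end{equation}

It remains to estimate the measure in~\eqref{eq:FK} for a fixed loop. For a non-empty compact set $K\subset\R^d$ put
\begin{equation*}
  m_j(K)=\max_{z\in K}z_j\,,\qquad w_j(K)=m_j(K)-\min_{z\in K}z_j\,,\qquad D(K)=\sum_{j=1}^dm_j(K)-\max_{z\in K}\sigma(z)\,.
\end{equation*}
Thus the smallest axis-parallel box containing $K$ has sides $w_j$ and upper corner $m=(m_1,\dots,m_d)$, and $D$ measures how far $K$ stays from that corner.

\begin{lemma}\label{lem:box}
For $\Omega$ as in~\eqref{eq:staircase} and every non-empty compact set $K\subset\R^d$,
\begin{equation*}
  \bigl|\{x:\ x+K\subset\Omega\}\bigr|\geq|\Omega|-\sum_{j=1}^dw_j(K)+\bigl|Q\cap C\cap\{\sigma<D(K)\}\bigr|\,.
\end{equation*}
\end{lemma}

\begin{proof}
Take the union of the disjoint sets $\Omega$ and $Q\cap C\cap\{\sigma<D\}$, and remove from it the $d$ slabs $\{p\in Q:p_j\leq-\frac12+w_j\}$. The measure of what remains is at least the right side of the asserted inequality. So it suffices to show that $p-m+K\subset\Omega$ for each remaining point $p$.

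Every $y\in p-m+K$ satisfies
\begin{equation*}
  p_j-w_j\leq y_j\leq p_j\quad\text{for all }j\,,\qquad\sigma(y)\leq\sigma(p)-D\,.
\end{equation*}
In particular $y\in Q$. If $p\in\Omega$, then $y\notin C$ by the first case of~\eqref{eq:outside}. Otherwise $\sigma(p)<D$, and $y\notin C$ by the second.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:error}]
By~\eqref{eq:max},
\begin{equation*}
  \E\,w_j(B)=\sqrt\pi\,,\qquad \delta:=\E\,D(B)=\frac{\sqrt\pi}{2}\,(d-\sqrt d)>0\,.
\end{equation*}
A random variable cannot lie almost surely below its mean, so $q:=\Prob(D(B)\geq\delta)>0$. Applying Lemma~\ref{lem:box} with $K=\sqrt t\,B$ in~\eqref{eq:FK}, we find
\begin{equation*}
  (4\pi t)^{d/2}\Tr(e^{t\Delta_\Omega})\geq|\Omega|-d\sqrt{\pi t}+q\,\bigl|Q\cap C\cap\{\sigma<\delta\sqrt t\}\bigr|\,.
\end{equation*}
Finally, $d\sqrt{\pi t}\leq\frac{\sqrt{\pi t}}{2}\Haus^{d-1}(\partial\Omega)$ by Lemma~\ref{lem:geometry}.
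\end{proof}

\section{An auxiliary geometric result}\label{sec:geometry}

Here we verify the elementary properties of $\Omega$ used above.

\begin{proof}[Proof of Lemma~\ref{lem:geometry}]
Clearly $\Omega$ is open and bounded. Let $\one=(1,\dots,1)$. By~\eqref{eq:outside}, the segment from any $x\in\Omega$ towards the vertex $-\frac12\one$ stays in $\Omega$ until it enters the convex set $Q\cap\{\sigma<0\}\subset\Omega$. Hence $\Omega$ is connected.

The function
\begin{equation*}
  \varphi(x)=\max\Bigl\{\max_j\bigl(x_j-\tfrac12\bigr)\,,\ \max_{a\in A}\min_j\,(x_j-a_j)\Bigr\}
\end{equation*}
is Lipschitz and satisfies $\varphi(x+s\one)=\varphi(x)+s$. Therefore
\begin{equation*}
  U:=(-\infty,\tfrac12)^d\setminus C=\{\varphi<0\}=\{y+s\one:\ y\perp\one\,,\ s<-\varphi(y)\}
\end{equation*}
is the region below a Lipschitz graph. Near a boundary point whose coordinates all exceed $-\frac12$, the set $\Omega$ coincides with $U$. Any other boundary point lies outside the closed set $C$, and near it $\Omega$ coincides with the cube $Q$. So $\partial\Omega$ is Lipschitz.

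Let $F_j$ be the set of $x\in\partial\Omega$ with $x_j\in\{\pm\frac12\}\cup\{a_j:a\in A\}$. Every line through $Q$ in the $j$-th coordinate direction meets $\Omega$ in a non-empty interval. Both endpoints belong to $F_j$, and exactly one has $x_j=-\frac12$. Thus $F_j\cap\{x_j=-\frac12\}$ and $F_j\cap\{x_j>-\frac12\}$ each project onto a set containing an open face of $Q$, and so $\Haus^{d-1}(F_j)\geq2$. For $i\neq j$ the set $F_i\cap F_j$ lies in countably many planes of dimension $d-2$ and is therefore $\Haus^{d-1}$-null. Summing over $j$ gives $\Haus^{d-1}(\partial\Omega)\geq2d$.
\end{proof}

\section{Proof of Theorem~\ref{thm:riesz}}

Replacing $R(\lambda)$ by $e^{-\lambda}+\sup_{\mu\geq\lambda}\min\{R(\mu),1\}$, which dominates it for large $\lambda$, we may assume that $R$ is positive, bounded and monotone. By dominated convergence,
\begin{equation*}
  g(t)=t+\int_0^\infty R(\mu/t)\,e^{-\mu/2}\,d\mu
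\end{equation*}
tends to zero as $t\to0^+$. Let $\Omega$ be the set that Theorem~\ref{thm:heat} provides for this $g$.

Suppose that the upper limit in Theorem~\ref{thm:riesz} is less than $\infty$ for some $\gamma\geq0$. Since $r_{\gamma,\Omega}$ is bounded on bounded intervals, there is then a constant $c_1$ with
\begin{equation*}
  r_{\gamma,\Omega}(\lambda)\leq c_1\bigl(\lambda^{\gamma+(d-1)/2}R(\lambda)+e^{-\lambda}\bigr)\qquad\text{for all }\lambda>0\,.
\end{equation*}
Taking the Laplace transform term by term and substituting $\mu=t\lambda$, we obtain for $t\leq1$
\begin{align*}
  \Err_\Omega(t)&=(4\pi t)^{d/2}\,\frac{t^{1+\gamma}}{\Gamma(1+\gamma)}\int_0^\infty r_{\gamma,\Omega}(\lambda)\,e^{-t\lambda}\,d\lambda\\
  &\leq c_2\Bigl(\sqrt t\int_0^\infty\mu^{\gamma+(d-1)/2}R(\mu/t)\,e^{-\mu}\,d\mu+t^{1+\gamma+d/2}\Bigr)\leq c_3\sqrt t\,g(t)\,,
\end{align*}
with $c_2,c_3$ independent of $t$. This contradicts Theorem~\ref{thm:heat}.\qed

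\begin{thebibliography}{99}

\bibitem{BC}
J.~Brossard and R.~Carmona, \emph{Can one hear the dimension of a fractal?}, Comm. Math. Phys. \textbf{104} (1986), 103--122.

\bibitem{Brown}
R.~M. Brown, \emph{The trace of the heat kernel in Lipschitz domains}, Trans. Amer. Math. Soc. \textbf{339} (1993), 889--900.

\bibitem{FL}
R.~L. Frank and S.~Larson, \emph{On the error in the two-term Weyl formula for the Dirichlet Laplacian}, J. Math. Phys. \textbf{61} (2020), 043504; arXiv:2001.01876.

\bibitem{FLCrelle}
R.~L. Frank and S.~Larson, \emph{Two-term spectral asymptotics for the Dirichlet Laplacian in a Lipschitz domain}, J. Reine Angew. Math. \textbf{766} (2020), 195--228.

\bibitem{FLRiesz}
R.~L. Frank and S.~Larson, \emph{Riesz means asymptotics for Dirichlet and Neumann Laplacians on Lipschitz domains}, arXiv:2407.11808.

\bibitem{Ivrii}
V.~Ya. Ivrii, \emph{Second term of the spectral asymptotic expansion of the Laplace--Beltrami operator on manifolds with boundary}, Funct. Anal. Appl. \textbf{14} (1980), 98--106.

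\bibitem{Kac}
M.~Kac, \emph{Can one hear the shape of a drum?}, Amer. Math. Monthly \textbf{73} (1966), no.~4, part~II, 1--23.

\bibitem{Ray}
D.~Ray, \emph{On spectra of second-order differential operators}, Trans. Amer. Math. Soc. \textbf{77} (1954), 299--321.

\bibitem{Sznitman}
A.-S. Sznitman, \emph{Brownian motion, obstacles and random media}, Springer, Berlin, 1998.

\bibitem{Weyl}
H.~Weyl, \emph{Das asymptotische Verteilungsgesetz der Eigenwerte linearer partieller Differentialgleichungen}, Math. Ann. \textbf{71} (1912), 441--479.

\end{thebibliography}

\end{document}
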